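\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\allowdisplaybreaks[2]
\title[Higher gaps in Chern's conjecture]{Higher gaps in Chern's conjecture for hypersurfaces with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X:M^n\to\R^{n+1}$ or $\Sp^{n+1}(1)$ be a complete hypersurface with constant mean curvature $H\ne0$ and constant scalar curvature, and let $S$ be the squared norm of its second fundamental form. Chern's conjecture predicts that $M$ is isoparametric. The known general gap theorems concern the first two values of $S$. We prove the conjecture across arbitrarily many gaps in high dimensions: for every $m$ and all $n\ge n_0(m)$, if $S-nH^2\le mH^2$, and also $mH^2\ge1$ in the spherical case, then $M$ is a sphere, a generalized cylinder or a Clifford hypersurface. In every dimension, we prove the conjecture for hypersurfaces that lie in a Euclidean half-space.
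\end{abstract}
\maketitle

\section{Introduction}

Let $X:M^n\to\mathbb M^{n+1}(\bar c)$, $n\ge2$, be a connected immersed hypersurface, where $\mathbb M^{n+1}(0)=\R^{n+1}$ and $\mathbb M^{n+1}(1)=\Sp^{n+1}(1)$. We write $h$ for its second fundamental form and put
\[
 H=\frac1n\tr h,\qquad S=|h|^2 .
\]
When $H$ is constant, the Gauss equation shows that $S$ and the scalar curvature determine each other. The simplest examples with $H$ and $S$ constant are the \emph{standard products}
\[
 \Sp^{n-k}(r)\times\R^k\subset\R^{n+1},\qquad
 \Sp^{n-k}(r)\times\Sp^k(\sqrt{1-r^2})\subset\Sp^{n+1}(1),
\]
where $k=0$ means a totally umbilical sphere. The Euclidean ones have $S=n^2H^2/(n-k)$. The Simons identity gives the first gap for $S$; see Okumura \cite{ok}, Cheng--Nakagawa \cite{cn} and Alencar--do Carmo \cite{ac}. In $\R^{n+1}$ it says that only $k=0,1$ occur when $S-nH^2\le\frac n{n-1}H^2$. The following form of Chern's conjecture predicts all the other gaps.

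\vskip2mm
\noindent{\bf Chern conjecture (constant mean curvature).}
A complete hypersurface of $\mathbb M^{n+1}(\bar c)$ with constant mean curvature and constant scalar curvature is isoparametric.
\vskip2mm

For $n=3$, see de Almeida--Brito \cite{ab} and Chang \cite{ch} for closed hypersurfaces of $\Sp^4(1)$, and Cheng--Wan \cite{cw} for $\R^4$. In $\R^5$, N\'u\~nez \cite{nu} showed that if $H\neq0$ and $S\le8H^2$, then $S$ is one of $4H^2$, $\frac{16}3H^2$, $8H^2$. In general dimension, work has concentrated on the second gap. For $H=0$ it goes back to Peng--Terng \cite{pt} and Yang--Cheng \cite{yc}; recent progress is in \cite{clwy,lxxz}. For $H\ne0$, Xu--Tian \cite{xt}, Xu--Xu \cite{xx} and Gu--Lei--Xu \cite{glx} excluded an interval above the first nonumbilical value. We know of no result for $n\ge5$ that reaches the third or a later gap without further hypotheses.

We show that in high dimensions the constant $\frac n{n-1}$ of the first gap can be replaced by any constant.

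\begin{theorem}\label{thm:main}
For every $m\ge1$ there is $n_0(m)$ with the following property. Let $X:M^n\to\mathbb M^{n+1}(\bar c)$, $n\ge n_0(m)$, $\bar c\in\{0,1\}$, be a complete hypersurface with constant mean curvature $H\ne0$ and constant scalar curvature. If
\begin{equation}\label{eq:hyp}
 S-nH^2+\bar c\le mH^2,
\end{equation}
then $X(M)$ is a standard product with $0\le k\le m$.
\end{theorem}

In particular, in $\R^{n+1}$ with $n$ large, the only values of $S$ up to $n^2H^2/(n-m)$ are the numbers $n^2H^2/(n-k)$, and only the standard products attain them.

A hypersurface of $\Sp^{n+1}(1)$ with constant $H\ne0$ is biharmonic exactly when $S=n$. Balmu\c s--Montaldo--Oniciuc \cite{bmo} conjectured that nonminimal biharmonic hypersurfaces are parts of standard products with $r=1/\sqrt2$. For constant $H$ it is known that $|H|=1$ or $|H|\le1-\frac2n$ \cite{bo}, and a further gap is given in \cite{ni}.

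\begin{corollary}\label{cor:bih}
For every $m\ge1$ and all sufficiently large $n$, a complete biharmonic hypersurface of $\Sp^{n+1}(1)$ with constant mean curvature $|H|\ge1-\frac mn$ is a standard product with $r=1/\sqrt2$.
\end{corollary}

Part of the argument works in all dimensions and gives the following.

\begin{theorem}\label{thm:all}
Let $X:M^n\to\R^{n+1}$, $n\ge2$, be a complete hypersurface with constant mean curvature $H\ne0$ and constant scalar curvature. If $X(M)$ lies in a half-space, or if $(n-2)S\le n^2H^2$, then $X(M)$ is a standard product.
\end{theorem}

We do not prove the whole conjecture. Our results say nothing about $H=0$, and we have not estimated $n_0(m)$.

Our use of the maximum principle follows Cheng--Li--Wei--Yin \cite{clwy}, who build on \cite{pt,yc}. They apply the generalized maximum principle to a fixed polynomial in the traces of $h$, obtain an extra linear relation for $\nabla h$, and feed it into the estimates for $\nabla^2h$. Our polynomial $F$ is the cubic trace, suitably normalized. Their extra relation is the vanishing of a gradient. We instead keep only those directions $v$ in which a whole block of $\nabla_vh$ vanishes, which costs a bounded number of dimensions. Along these directions the Hessian of $F$ has negative trace wherever $F$ is small. This follows by comparing the Peng--Terng identity with its analogue for an operator of Cheng--Yau type \cite{cy}. A separate argument, about convex functions of many variables, shows that $F$ is small somewhere.

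Section 2 contains the notation and the lemmas, and Section 3 the two main estimates. The theorems are proved in Section 4.

\section{Notation and lemmas}

From now on $M$ is complete, $H$ and $S$ are constant, and the unit normal $\nu$ is chosen so that $H>0$. Since $|h|$ is bounded, $M$ is locally a graph of uniform size. Hence its injectivity radius is bounded below and all covariant derivatives of $h$ are bounded. We use the maximum principle of Omori \cite{o} (see also Yau \cite{y}): if the sectional curvature is bounded below and $u\in C^2(M)$ is bounded above, there are points $x_k$ with $u(x_k)\to\sup u$, $|\nabla u(x_k)|\to0$ and $\nabla^2u(x_k)\le\frac1k g$.

The Simons identity reads
\[
 \Delta h=nHh^2-(S-n\bar c)h-n\bar cH\,I .
\]
The quadratic polynomial on the right has a positive root $\kappa$. After a homothety of the ambient space we may assume that $\kappa=1$. The ambient curvature is then some $c\ge0$, and the other root is $-c$. Put
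\[
 Q=\frac{I-h}{1+c},\qquad \tau=\tr Q,\qquad \mu=nH=n-(1+c)\tau>0 .
\]
We regard $Q$ as an endomorphism. Except in Theorem \ref{thm:convex}, we take norms and derivatives with respect to the induced metric multiplied by $(1+c)\mu$. The Simons identity, its trace and the Gauss equation become
\begin{equation}\label{eq:simons}
 \Delta Q=Q-Q^2,\qquad \tr Q^2=\tr Q=\tau,
\end{equation}
\begin{equation}\label{eq:gauss}
 R_{ijkl}=\frac1\mu(B_{ik}B_{jl}-B_{il}B_{jk})+\frac c\mu(Q_{ik}Q_{jl}-Q_{il}Q_{jk}),\qquad B=I-Q .
\end{equation}
In particular,
\begin{equation}\label{eq:ric}
 \operatorname{Ric}=I-Q+\frac1\mu\,(c\tau I-B^2-cQ^2).
\end{equation}

Fix $m\ge2$ such that
\begin{equation}\label{eq:m}
 \tau\le m,\qquad c\le m,\qquad n/\mu\le m .
\end{equation}
Every $M$ satisfies this for some $m$. \emph{All constants $C$, and the constants in $O(\cdot)$, depend only on $m$.}

At a point, choose an orthonormal frame in which $Q$ is diagonal, with eigenvalues $q_1\ge\dots\ge q_n$. Put $\lambda_i=1-(1+c)q_i$ and
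\[
 E=Q^2-Q,\quad E_i=q_i^2-q_i,\quad \theta=|E|^2,\quad
 F=\tr Q^3-\tau=\sum_iq_iE_i=\sum_iq_i(1-q_i)^2 .
\]
Let $T_{ijk}$, $U_{ijkl}$ and $V_{ijklp}$ be the components of $\nabla Q$, $\nabla^2Q$ and $\nabla^3Q$. By the Codazzi equation, $T$ is symmetric. Let $G_{kl}=\sum_{i,j}T_{ijk}T_{ijl}$.

We write $W*W'$ for a linear combination, with coefficients bounded by $C$, of contractions of $W\otimes W'$ with boundedly many factors $Q$, in which no factor is contracted with itself. Thus $|W*W'|\le C|W||W'|$.

\begin{lemma}\label{lem:pos}
We have $Q\ge0$, and hence $0\le F\le C$ and $\theta\le CF$. If $q_1\le1+\delta$ at a point, where $0<\delta\le1$, then $F\le2m\delta$ there.
\end{lemma}

\begin{proof}
Let $\phi(q)=\min\{q,0\}^4$. Since $\phi$ is convex, the bounded $C^2$ function $u=\tr\phi(Q)$ satisfies
\[
 \Delta u\ge\sum_i\phi'(q_i)(q_i-q_i^2)\ge4u .
\]
The maximum principle gives $u=0$, so $Q\ge0$. For the last assertion, $\tr E=0$ gives
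\[
 F\le\sum_{q_i\le1}q_i(1-q_i)+\delta\sum_{q_i>1}q_i(q_i-1)
 =(1+\delta)\sum_{q_i>1}q_i(q_i-1)\le2m\delta .\qedhere
\]
\end{proof}

Differentiating $\tr Q=\tr Q^2=\tau$, we get
\begin{equation}\label{eq:traces}
 \sum_iT_{iik}=\sum_iq_iT_{iik}=0,\qquad \sum_iq_iU_{iikl}=-G_{kl},\qquad |T|^2=F,
\end{equation}
where the last equation uses \eqref{eq:simons}. Consequently
\begin{equation}\label{eq:hess}
 \frac13F_k=\sum_iE_iT_{iik},\qquad
 \frac13F_{kl}=\sum_iE_iU_{iikl}+\sum_{i,j}(q_i+q_j-1)T_{ijk}T_{ijl}.
\end{equation}
The Ricci identity and \eqref{eq:gauss} give
\begin{equation}\label{eq:ricci}
 U_{ijkl}-U_{ijlk}=(q_i-q_j)R_{ijkl}
 =\frac1\mu(\lambda_iE_j-\lambda_jE_i)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\end{equation}

\begin{lemma}\label{lem:der}
With $s_{ijk}=q_i+q_j+q_k$, we have
\begin{gather}
 |U|^2=\sum_{i,j,k}\Bigl(2s_{ijk}-\frac72\Bigr)T_{ijk}^2-\frac32\theta+O(F/n),\label{eq:PT}\\
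 |U|+|V|+|\Delta T|+|\Delta U|\le C\sqrt F,\qquad
 |\nabla F|+|\nabla^2F|+|\Delta F|\le CF .\label{eq:bounds}
\end{gather}
The tensors $U$ and $V$ differ from their symmetrizations by tensors of norm at most $C\sqrt{F/n}$. Either $F\equiv0$ or $F>0$ everywhere.
\end{lemma}

\begin{proof}
For any tensor $W$,
\begin{equation}\label{eq:comm}
 \Delta\nabla_kW=\nabla_k\Delta W+\sum_pR_{kp}\nabla_pW
 +\sum_{p,l}\bigl(2R_{pikl}\nabla_lW_{\cdots p\cdots}+R_{pikl,l}W_{\cdots p\cdots}\bigr),
\end{equation}
where the last sum occurs once for each index $i$ of $W$. Take $W=Q$. By \eqref{eq:simons} and \eqref{eq:ric}, the first two terms give $(2-s_{ijk})T_{ijk}$, up to a term $\mu^{-1}Q*T$. In the third term the traces of $T$ drop out by \eqref{eq:traces}. The divergence of the curvature tensor is the skew-symmetrized derivative of $\operatorname{Ric}$, to which the Codazzi tensor $I-Q$ does not contribute. Hence
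\begin{equation}\label{eq:DT}
 \Delta T_{ijk}=\bigl(2-s_{ijk}+\mu^{-1}P(q_i,q_j,q_k)\bigr)T_{ijk},
\end{equation}
where $P$ is a polynomial with constant coefficients, whose degree and coefficients are bounded by $C$. Next, \eqref{eq:simons} gives
\[
 \Delta F=3\tr(Q^3-Q^4)+6\sum q_iT_{ijk}^2=-3(F+\theta)+2\sum s_{ijk}T_{ijk}^2 .
\]
Since $|T|^2=F$, we have $|U|^2=\frac12\Delta F-\langle T,\Delta T\rangle$. This proves \eqref{eq:PT}. It also gives the bounds for $U$, $\Delta T$ and $\Delta F$, and then \eqref{eq:hess} gives those for $\nabla F$ and $\nabla^2F$. The last assertion of the lemma follows from $|\nabla F|\le CF$.

Because $|B|^2\le Cn$ and the eigenvalues of $B$ are bounded, the map $x_{pl}\mapsto\sum_{p,l}R_{pikl}x_{pl}$ has norm at most $C$. So \eqref{eq:comm} with $W=T$, together with \eqref{eq:DT}, gives $|\Delta U|\le C\sqrt F$. The exact form of \eqref{eq:PT} is $|U|^2=T*T-\frac32|E|^2$. Applying $\Delta$ and using the bounds already obtained, we find $|\Delta|U|^2|\le CF$. Therefore
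\[
 |V|^2=\tfrac12\Delta|U|^2-\langle U,\Delta U\rangle\le CF .
\]

The assertion on the symmetrization of $U$ follows from \eqref{eq:ricci} and $\sum\lambda_i^2\le Cn$. For $V$ we use the Ricci identity for $T$ and the derivative of the Ricci identity for $Q$, together with two consequences of \eqref{eq:gauss}:
\[
 \sum_{i,k,l}\Bigl(\sum_pR_{pikl}x_p\Bigr)^2\le\frac Cn|x|^2,\qquad
 |\nabla R_{ijkl}|^2\le\frac Cn|T|^2,
\]
where the second norm is taken over all indices.
\end{proof}

Call an eigenvalue of $Q$ \emph{large} if it exceeds $\frac12$, and \emph{small} otherwise. The indices $a,b,d$ will refer to large eigenvalues and $\alpha,\beta$ to small ones. There are at most $2m$ large eigenvalues, and
\begin{equation}\label{eq:split}
 \sum_\alpha q_\alpha\le4F,\qquad \sum_a(q_a-1)^2\le2F .
\end{equation}
Let $\mathcal N$ be the span of the $e_\alpha$, and let $\Pi$ be the projection onto $\mathcal N^\perp$. Then $|Q-\Pi|\le C\sqrt F$.

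\begin{lemma}\label{lem:EU}
At every point,
\[
 \sum_{i,l}E_iq_lU_{iill}=\frac{c\tau}\mu\theta+O(F^{3/2}),\qquad
 \sum_{i,\alpha}E_iU_{ii\alpha\alpha}\le-\theta+CF^{3/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:traces}, \eqref{eq:ricci} and $\sum q_l\lambda_l=-c\tau$,
\[
 \sum_lq_lU_{iill}=-G_{ii}+\frac1\mu(\lambda_iF+c\tau E_i).
\]
Multiply by $E_i$ and sum. Since $|G|\le F$ and $\sum\lambda_iE_i=-(1+c)F$, the first formula follows. Replacing $Q$ by $\Pi$ in it produces an error at most $|E||Q-\Pi||U|\le CF^{3/2}$. The second formula now follows from $\sum_lU_{iill}=-E_i$.
\end{proof}

The last lemma says that a convex function of many variables with bounded Laplacian hardly increases under a suitable translation of definite length. We need Sudakov's inequality \cite[Theorem 7.4.1]{v}: if $y_1,\dots,y_k$ have mutual distances at least $\rho$ and $\mathbf g$ is a standard Gaussian vector, then $\mathbb E\max_i\langle y_i,\mathbf g\rangle\ge c_0\rho\sqrt{\log k}$, with an absolute constant $c_0>0$.

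\begin{lemma}\label{lem:conv}
Let $J\ge1$, $r>0$ and $0<\eta<1$. There is $L_0>0$ such that, for all $0<L\le L_0$ and $\gamma>0$, the following holds when $N$ is sufficiently large in terms of $J,r,\eta,L,\gamma$. Let $\psi$ be a smooth convex function on the ball $B_{3r}\subset\R^N$ with
\[
 \psi(0)=0,\qquad \nabla\psi(0)=0,\qquad \Delta\psi\le J,
\]
and let two vectors in $\R^N$ be given. Then there is a vector $w$ orthogonal to both, with $|w|=r$ and $|\nabla\psi(w)|\le\gamma$, such that
\[
 \psi(w+v)\le\psi(v)+\eta L^2\qquad\text{whenever }|v|\le L .
\]
\end{lemma}

\begin{proof}
Note that $\psi\ge0$ and $0\le\nabla^2\psi\le J$. The Laplacian of $\psi$ along any affine subspace is at most $J$. Thus the mean of $\psi$ over a sphere of radius $\rho$ in a $D$-dimensional affine subspace exceeds its value at the center by at most $J\rho^2/(2D)$.

Put $\eta'=\eta/(12J)$, choose an integer $k$ with $c_0\eta'\sqrt{\log k}>6J$, and let $L_0=r/\sqrt k$. Define
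\[
 \mathcal S=\{y\in\R^N:\ \psi(u)\ge\langle y,u\rangle-5JL^2\ \text{ for all }u\in B_{3r}\}.
\]
We claim that $\mathcal S$ lies within distance $\eta'L$ of a subspace $\mathcal W$ of dimension less than $k$. Otherwise there are $y_1,\dots,y_k\in\mathcal S$, each at distance greater than $\eta'L$ from the span of the preceding ones. Average the inequality $\max_i\langle y_i,u\rangle\le\psi(u)+5JL^2$ over the sphere of radius $L\sqrt k$ in their span. Since $\mathbb E|\mathbf g|\le\sqrt k$ in this span, we obtain $L\,\mathbb E\max_i\langle y_i,\mathbf g\rangle\le6JL^2$. This contradicts Sudakov's inequality, and the claim follows.

Choose an $\eta'L$-net $\mathcal P$ of $\mathcal W\cap\overline B_L$ with at most $(3/\eta')^k$ points. Consider the subspace orthogonal to the two given vectors and to all $\nabla\psi(v')$, $v'\in\mathcal P$. Its codimension is bounded independently of $N$. For $w$ in this subspace with $|w|=r$, each term of
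\[
 \psi(2w)+\sum_{v'\in\mathcal P}\bigl(\psi(w+v')-\psi(v')\bigr)
\]
is nonnegative, and the mean of the whole expression over such $w$ tends to $0$ as $N\to\infty$, uniformly in $\psi$. So for large $N$ we can choose $w$ for which each term is at most
\[
 \varepsilon=\min\{\eta L^2/2,\ \gamma^2/J\}.
\]
Then $\psi(w)\le\varepsilon/2$. Evaluating $\psi\ge0$ at $w-\nabla\psi(w)/J$ gives $|\nabla\psi(w)|^2\le2J\psi(w)\le J\varepsilon$. Hence $|\nabla\psi(w)|\le\min\{\gamma,JL\}$.

Let $|v|\le L$ and $y=\nabla\psi(w+v)$, so that $|y|\le2JL$. The tangent plane of $\psi$ at $w+v$ is $u\mapsto\langle y,u\rangle-e$, where
\[
 e=\langle y,w+v\rangle-\psi(w+v)\le\langle y,w\rangle+2JL^2 .
\]
Evaluating this plane at $2w$ gives $2\langle y,w\rangle\le e+\varepsilon$. Thus $e\le5JL^2$, and $y\in\mathcal S$.

Let $v'\in\mathcal P$ be within $\eta'L$ of the projection of $v$ onto $\mathcal W$. The vector $y'=\nabla\psi(v')$ satisfies $|y'|\le JL$ and also belongs to $\mathcal S$. By the claim, $|\langle y,v-v'\rangle|$ and $|\langle y',v-v'\rangle|$ are at most $3J\eta'L^2$. Convexity now gives
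\[
 \psi(w+v)\le\psi(w+v')+3J\eta'L^2\le\psi(v')+\varepsilon+3J\eta'L^2
 \le\psi(v)+\varepsilon+6J\eta'L^2 .
\]
The right side is at most $\psi(v)+\eta L^2$.
\end{proof}

\section{Main estimates}

The first estimate produces points where $F$ is small. Its proof uses only completeness, $Q\ge0$, $\tr Q\le m$ and $c\le m$. It rests on the classical fact that $|z|^2-\operatorname{dist}(z,K)^2$ is convex, applied to a local inner parallel set $K$ of $M$.

\begin{theorem}\label{thm:convex}
For $0<\delta\le1$ there is $n_1(m,\delta)$ such that $\inf_Mq_1\le1+\delta$ whenever $n\ge n_1(m,\delta)$.
\end{theorem}

\begin{proof}
Suppose that $q_1\ge1+\delta$ everywhere. Realize the ambient space in $\R^{n+2}$ as a hyperplane, or as a sphere centered at the origin. It has a unit normal $\zeta_0$ with $d\zeta_0=\sqrt c\,dX$. Put
\[
 Y=\frac{X+\nu}{\sqrt{1+c}},\qquad
 \xi=\frac{\sqrt c\,\zeta_0-\nu}{\sqrt{1+c}},\qquad
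 \zeta=\frac{\zeta_0+\sqrt c\,\nu}{\sqrt{1+c}} .
\]
Then $\xi,\zeta$ is an orthonormal normal frame of $M$ in $\R^{n+2}$. From $d\nu=-dX\circ h$ we get
\[
 dY=\sqrt{1+c}\;dX\circ Q,\qquad d\xi=\sqrt{1+c}\;dX\circ(I-Q),\qquad d\zeta=\sqrt c\,dY .
\]

Let $\varrho=1/(4\sqrt m)$, and define
\[
 \mathcal U=M\times\{(s,t):(s-\tfrac12)^2+t^2<\varrho^2\},\qquad \Phi(x,s,t)=Y(x)+s\xi(x)+t\zeta(x).
\]
On $TM$, the differential of $\Phi$ has eigenvalues $\sqrt{1+c}\,\bigl(s+(1+t\sqrt c-s)q_i\bigr)\ge\frac14$. So $\Phi$ is a local diffeomorphism, and it pulls back the Euclidean metric to a metric that is at least $\frac1{16}|dX|^2+ds^2+dt^2$. Put $z_x=\Phi(x,\frac12,0)$. Since $M$ is complete, segments from $z_x$ of length less than $\varrho$ lift to $\mathcal U$. This gives a smooth right inverse of $\Phi$ on the ball $B(z_x,\varrho)$, by which we regard $Y,s,t$ as functions on that ball.

On this ball let
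\[
 \varphi(z)=\tfrac12|z|^2-\tfrac12(s^2+t^2)=\langle Y(z),z\rangle-\tfrac12|Y(z)|^2 .
\]
Since $\nabla s=\xi$ and $\nabla t=\zeta$, we have $\nabla\varphi=Y$. The eigenvalues of $\nabla^2\varphi$ are $0$, $0$ and
\begin{equation}\label{eq:eig}
 \frac{q_i}{s+(1+t\sqrt c-s)q_i}\in[0,4q_i].
\end{equation}
Hence $\varphi$ is convex and $\Delta\varphi\le J:=4m$. Its tangent plane at $z$ is $\ell_{Y(z)}$, where $\ell_Y(u)=\langle Y,u\rangle-\frac12|Y|^2$.

Put
\[
 r=\varrho/8,\qquad \sigma=\sqrt{1-4r^2},\qquad \eta=(1-\sigma)\delta/40 .
\]
At $(s,t)=(\frac12,0)$, the largest eigenvalue in \eqref{eq:eig} is at least $1+\delta/3$. Fix $L=L(m,\delta)$, no larger than the number $L_0\le r$ of Lemma \ref{lem:conv}, and so small that this eigenvalue is at least $1+\delta/4$ on $\overline B(z_x,L)$ for every $x$. Define
\[
 \Theta(z)=\max_{|v|\le L}\Bigl(\varphi(z+v)-\ell_{Y(z)}(z+v)-\tfrac12|v|^2\Bigr).
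\]
This depends only on the corresponding point of $\mathcal U$, and it is Lipschitz in $z$ with constant $2JL$.

We first bound $\Theta$ from below. The function
\[
 v\longmapsto\varphi(z_x+v)-\ell_{Y(x)}(z_x+v)-\tfrac12\bigl(1+\tfrac\delta5\bigr)|v|^2
\]
vanishes at $0$, and its Hessian has a positive eigenvalue at every point of $\overline B_L$. Its maximum is therefore nonnegative and is attained where $|v|=L$. Thus
\begin{equation}\label{eq:low}
 \Theta(z_x)\ge\frac\delta{10}L^2\qquad\text{for all }x\in M .
\end{equation}

Next we decrease $\Theta$ by moving along the normal. Fix $x$ and let $z'=\Phi(x,\frac\sigma2,0)$. Then $|z'-z_x|\le r$ and $Y(z')=Y(x)$. Let $v$ attain the maximum in $\Theta(z')$, and put $y=Y(z'+v)-Y(x)$. Since
\[
 \ell_{Y+y}(u)-\ell_Y(u)=\langle y,u-Y\rangle-\tfrac12|y|^2,
\]
and $\varphi\ge\ell_{Y(x)+y}$ with equality at $z'+v$, we have
\[
 \Theta(z')=\frac\sigma2\langle y,\xi(x)\rangle-\frac12|y-v|^2,\qquad
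 \Theta(z_x)\ge\frac12\langle y,\xi(x)\rangle-\frac12|y-v|^2 .
\]
Hence
\begin{equation}\label{eq:scale}
 \Theta(z')\le\sigma\,\Theta(z_x).
\end{equation}

Finally we return to the level $s=\frac12$, $t=0$ at almost no cost. Let $\gamma>0$ be small. For $n$ large in terms of $m,\delta,\gamma$, apply Lemma \ref{lem:conv} to $\psi(u)=(\varphi-\ell_{Y(x)})(z'+u)$ and the vectors $\xi(x),\zeta(x)$. With the resulting $w$, write $z''=z'+w=\Phi(x_1,s_1,t_1)$. Then
\begin{equation}\label{eq:move}
 \Theta(z'')\le\Theta(z')+\eta L^2+\gamma L .
\end{equation}
Moreover $Y(x_1)-Y(x)=\nabla\psi(w)$, so $|\zeta(x_1)-\zeta(x)|\le\sqrt m\,\gamma$ and
\[
 s_1\xi(x_1)+t_1\zeta(x_1)=\frac\sigma2\xi(x)+w-\nabla\psi(w).
\]
The vector $\frac\sigma2\xi(x)+w$ has length $\frac12$ and is orthogonal to $\zeta(x)$. It follows that $|t_1|+|s_1-\frac12|\le C\gamma$, and so $\Theta(z_{x_1})\le\Theta(z'')+CL\gamma$.

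Choosing $\gamma=\gamma(m,\delta)$ small, we obtain from \eqref{eq:scale} and \eqref{eq:move}
\[
 \Theta(z_{x_1})\le\sigma\,\Theta(z_x)+2\eta L^2 .
\]
Since $x$ was arbitrary, $\inf_x\Theta(z_x)\le2\eta L^2/(1-\sigma)=\delta L^2/20$. This contradicts \eqref{eq:low}.
\end{proof}

For the second estimate we need to know that the components of $T$ and $U$ with two small indices are negligible. The proof is a standard heat semigroup argument, as in \cite{bgl}, whose constants do not involve the dimension.

\begin{lemma}\label{lem:small}
If $F>0$, then
\[
 \sum_{\alpha,\beta,k}T_{\alpha\beta k}^2\le CF^{3/2},\qquad
 \sum_{\alpha,\beta,k,l}U_{\alpha\beta kl}^2\le CF^{5/4}.
\]
\end{lemma}

\begin{proof}
We first prove an interpolation inequality. Let $W$ be a tensor field with bounded derivatives such that, for some $0<\gamma\le\frac12$,
\[
 |W|\le CF^{1/2+\gamma},\qquad |\Delta W|+|\nabla W|+|\Delta\nabla W|\le CF^{1/2}.
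\]
We claim that
\begin{equation}\label{eq:interp}
 |\nabla W|\le CF^{1/2+\gamma/2}.
\end{equation}
Let $P_t$ be the heat semigroup of $M$, which is stochastically complete. For $1\le p\le2$, \eqref{eq:bounds} gives $\Delta F^p\le CF^p$, and hence $P_tF^p\le e^{Ct}F^p$. Since $\Delta|\nabla W|^2\ge-CF$, we have $P_s|\nabla W|^2\ge|\nabla W|^2-CsF$ for bounded $s$. Substitute this into
\[
 P_t|W|^2-|W|^2=2\int_0^tP_s\bigl(|\nabla W|^2+\langle W,\Delta W\rangle\bigr)\,ds .
\]
For bounded $t$ we get
\[
 t|\nabla W|^2\le C\bigl(F^{1+2\gamma}+tF^{1+\gamma}+t^2F\bigr).
\]
At a given point, the choice $t=F^\gamma$ proves \eqref{eq:interp}.

Now let $Z=Q(I-Q)^2$. As $Z\ge0$, we have $|Z|\le\tr Z=F$. By the product rule, \eqref{eq:simons} and \eqref{eq:bounds}, the tensors $\nabla Z$, $\nabla^2Z$, $\Delta Z$, $\Delta\nabla Z$ and $\Delta\nabla^2Z$ all have norm at most $C\sqrt F$. Applying \eqref{eq:interp} first to $Z$ and then to $\nabla Z$, we obtain
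\[
 |\nabla Z|\le CF^{3/4},\qquad |\nabla^2Z|\le CF^{5/8}.
\]
By \eqref{eq:split}, $Z_{\alpha\beta k}=(1+O(F))T_{\alpha\beta k}$. Likewise $Z_{\alpha\beta kl}=(1+O(F))U_{\alpha\beta kl}$, up to the components of a tensor $T*T$. This proves the lemma where $F$ is below a fixed constant. Elsewhere it follows from \eqref{eq:traces} and \eqref{eq:bounds}.
\end{proof}

At a point of $M$, we now impose the extra relations on the covariant derivative. Let
\begin{equation}\label{eq:N0}
 \mathcal N_0=\{v\in\mathcal N:\ T(e_a,e_b,v)=0\ \text{ for all large indices }a,b\}.
\end{equation}
This subspace has codimension at most $m(2m+1)$ in $\mathcal N$.

\begin{theorem}\label{thm:hess}
There are $\varepsilon_0(m)>0$ and $n_2(m)$ such that, if $n\ge n_2(m)$, then at every point where $0<F\le\varepsilon_0(m)$,
\[
 \tr_{\mathcal N_0}\nabla^2F\le-\tfrac12F .
\]
\end{theorem}

\begin{proof}
Put $\omega=F^{1/8}+n^{-1/2}$. By Lemmas \ref{lem:der} and \ref{lem:small}, the part of $T$ or of $U$ that has at least two small indices, in any positions, has norm at most $C\omega\sqrt F$. Let
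\[
 t_3=\sum_{a,b,d}T_{abd}^2,\qquad t_2=3\sum_{a,b,\alpha}T_{ab\alpha}^2 .
\]
Then $t_2+t_3=F+O(\omega F)$. By \eqref{eq:PT} and \eqref{eq:split},
\begin{equation}\label{eq:first}
 |U|^2=\frac52t_3+\frac12t_2-\frac32\theta+O(\omega F)
 =2t_3+\frac12F-\frac32\theta+O(\omega F).
\end{equation}

We obtain a second formula by applying the operator $\sum_lq_l\nabla_l\nabla_l$ to $|T|^2=F$:
\begin{equation}\label{eq:box}
 \sum_{i,j,k,l}q_lU_{ijkl}^2+\sum_{i,j,k,l}q_lT_{ijk}V_{ijkll}=\frac12\sum_lq_lF_{ll}.
\end{equation}
Differentiating $\tr Q^2=\tau$ three times shows that $\sum_lq_lV_{llijk}$ has the form $T*U$, and so has norm at most $CF$. Contraction with $Q$ has norm at most $\sqrt m$, and $V$ is symmetric up to an error of norm $C\sqrt{F/n}$. Hence the second term in \eqref{eq:box} is $O(\omega F)$.

For the right side, \eqref{eq:hess} and Lemma \ref{lem:EU} give
\[
 \frac13\sum_lq_lF_{ll}=\sum_{i,j,l}(q_i+q_j-1)q_lT_{ijl}^2+O(\omega F)=t_3+O(\omega F).
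\]
Here we used that the coefficient $(q_i+q_j-1)q_l$ is $O(\sqrt F)$ when exactly one index is small.

In the first term of \eqref{eq:box} we may symmetrize $U$, at a cost of $O(\omega F)$. This replaces $q_l$ by $\frac14(q_i+q_j+q_k+q_l)$, which is at least $\frac34-C\sqrt F$ when at most one index is small. Thus \eqref{eq:box} yields
\begin{equation}\label{eq:second}
 \frac34|U|^2\le\frac32t_3+C\omega F .
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second}, we find that $t_3$ cancels and
\begin{equation}\label{eq:theta}
 \theta\ge\frac13F-C\omega F .
\end{equation}

Now sum the second formula in \eqref{eq:hess} over an orthonormal basis of $\mathcal N_0$. By \eqref{eq:N0}, the terms quadratic in $T$ involve only components with at least two small indices, so they contribute $O(\omega F)$. For a unit vector $v\in\mathcal N$ we have
\[
 \Bigl|\sum_iE_iU(e_i,e_i,v,v)\Bigr|\le\sqrt\theta\,\Bigl(\sum_{i,j,\alpha,\beta}U_{ij\alpha\beta}^2\Bigr)^{1/2}\le C\omega F .
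\]
Since $\mathcal N_0$ has bounded codimension in $\mathcal N$, the remaining terms add up to $\sum_{i,\alpha}E_iU_{ii\alpha\alpha}+O(\omega F)$. By Lemma \ref{lem:EU} and \eqref{eq:theta},
\[
 \tr_{\mathcal N_0}\nabla^2F\le-3\theta+C\omega F\le-F+C\omega F .
\]
It remains to choose $\varepsilon_0$ and $n_2$ so that $C\omega\le\frac12$.
\end{proof}

\section{Proofs of the theorems}

The maximum principle will rule out a small positive infimum of $F$. The next lemma treats the infimum zero, in every dimension.

\begin{lemma}\label{lem:zero}
If $\inf_MF=0$, then $\tau$ is an integer and $X(M)$ is a standard product with $k=\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the number of large eigenvalues differs from $\tau$ by at most $C\sqrt F$. So $\tau$ is an integer, and it equals that number wherever $F$ is small.

Suppose that $F>0$. At a point where $F$ is small, put $w=\sum_\alpha q_\alpha$. The equations $\tr Q=\tau$ and $\tr E=0$ give
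\[
 \sum_a(q_a-1)=-w,\qquad \sum_aq_a(q_a-1)=w+O(F^2).
\]
Hence $\sum_a(q_a-1)^2=2w+O(F^2)$. It follows that $\theta=2w+O(F^{3/2})$ and $F=3w+O(F^{3/2})$. Also $\sum T_{ab\alpha}^2\le F/3$ by the symmetry of $T$. From \eqref{eq:hess} and Lemma \ref{lem:EU} we obtain
\begin{equation}\label{eq:leaf}
 \tr_{\mathcal N}\nabla^2F\le-3\theta+F+CF^{3/2}\le-F+CF^{3/2}.
\end{equation}

Choose points $x_k$ with $F(x_k)\to0$. By \eqref{eq:bounds}, $F\to0$ uniformly on balls of any fixed radius about $x_k$. A subsequence of $(M,g,Q,x_k)$ converges smoothly in the pointed Cheeger--Gromov sense, by embeddings $\phi_k$, to a complete manifold on which the limit of $Q$ is a parallel projection of rank $\tau<n$. Let $\Sigma$ be a leaf of its kernel. This leaf is complete and totally geodesic. If $n-\tau\ge2$, it has constant curvature $1/\mu$ by \eqref{eq:gauss}. So $\Sigma$ is either compact or a line.

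On compact subsets of $\Sigma$, the tangent spaces of $\phi_k(\Sigma)$ approach $\mathcal N$, and the second fundamental forms of $\phi_k(\Sigma)$ tend to zero. Since $|\nabla F|+|\nabla^2F|\le CF$, inequality \eqref{eq:leaf} shows that the positive functions $u_k=F\circ\phi_k$ satisfy
\[
 \Delta_\Sigma u_k\le-\tfrac12u_k
\]
on any fixed compact subset of $\Sigma$, once $k$ is large. If $\Sigma$ is compact, this fails at a minimum of $u_k$. If $\Sigma$ is a line, it fails on an interval of length $2\pi$ by Sturm comparison.

Therefore $F\equiv0$, by Lemma \ref{lem:der}. Then $\nabla h=0$, and the principal curvatures are $1$ and $-c$, with multiplicities $n-\tau$ and $\tau$. By the classification of hypersurfaces with parallel second fundamental form \cite{l} and completeness, $X(M)$ is a standard product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:hyp} is invariant under homotheties, so in the normalization of Section 2 it reads $S-nH^2+c\le mH^2$. There $0<H\le1$, because $\tau=\tr Q^2\ge0$. Since $n-\tau\ge nH$,
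\[
 S-nH^2=(1+c)^2\,\frac{\tau(n-\tau)}n\ge\tau H\ge\tau H^2 .
\]
Thus $\tau\le m$ and $c\le m$. If $n\ge2m(m+1)$, then also $\mu\ge n/2$. So \eqref{eq:m} holds, after replacing $m$ by $\max\{m,2\}$.

Put $\delta=\min\{\frac12,\varepsilon_0(m)/(8m)\}$, and assume in addition that $n\ge n_1(m,\delta)$ and $n\ge n_2(m)$. By Theorem \ref{thm:convex}, $q_1\le1+2\delta$ at some point. Lemma \ref{lem:pos} then gives $\inf F\le\varepsilon_0(m)/2$.

Suppose that $\inf F>0$. The maximum principle, applied to $-F$, gives points $x_k$ with $F(x_k)\to\inf F$ and $\nabla^2F(x_k)\ge-\frac1kg$. For large $k$, Theorem \ref{thm:hess} yields
\[
 -\frac nk\le\tr_{\mathcal N_0}\nabla^2F(x_k)\le-\frac12\inf F,
\]
which is impossible. Hence $\inf F=0$, and Lemma \ref{lem:zero} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bih}]
Here $S=n$. For $n\ge2m$ we have $|H|\ge\frac12$ and $S-nH^2=n(1-H^2)\le2m$. So \eqref{eq:hyp} holds with $8m+4$ in place of $m$, and Theorem \ref{thm:main} applies for large $n$. The roots of the polynomial in the Simons identity are $\pm1$. These are the possible principal curvatures, and hence $r=1/\sqrt2$.
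\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Here $c=0$, $Q=I-h$ and $\tau=n-n^2H^2/S$. By Lemmas \ref{lem:pos} and \ref{lem:zero}, it suffices to show that $\inf q_1\le1$.

Suppose first that $\langle X,e\rangle$ is bounded above for a unit vector $e$. Its Hessian in the induced metric is $\langle\nu,e\rangle h$. Along a sequence given by the maximum principle, $|\langle\nu,e\rangle|\to1$ and $\langle\nu,e\rangle h\le o(1)$. Taking the trace and using $H>0$ shows that $\langle\nu,e\rangle\to-1$. So $h\ge-o(1)$ along this sequence, and $\inf q_1\le1$.

Suppose next that $(n-2)S\le n^2H^2$, which means $\tau\le2$. If $q_1\ge1+\delta$ everywhere for some $\delta>0$, then $q_2^2\le2-q_1^2<1$. So $M$ has exactly one negative principal curvature at each point, and it is at most $-\delta$. The others are positive. The principal curvature theorem of Smyth--Xavier \cite{sx} states that if a complete orientable hypersurface of $\R^{n+1}$ has principal curvatures of both signs, then the positive ones have infimum $0$ and the negative ones have supremum $0$. This is a contradiction.
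\end{proof}

\end{document}
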